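\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\nolinenumbers

\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\btau}{\bar{\tau}}
\newcommand{\bzeta}{\bar{\zeta}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\nego}{\mathsf{nego}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\dil}{\mathsf{dil}}
\newcommand{\eup}{\mathsf{up}}
\newcommand{\edown}{\mathsf{down}}
\newcommand{\eleft}{\mathsf{left}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PSpace}{\mathbf{PSpace}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Spi}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newtheorem{ex}{Example}

\title{On the Undecidability of Randomized SPEs in Parity Games}
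\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation: Solution concepts in game theory}
\keywords{Games on graphs, subgame-perfect equilibria, randomized strategies, undecidability.}

\begin{document}
\maketitle

\begin{abstract}
In a multiplayer parity game, the players move in turns, nothing is left to chance, and everyone either wins or loses. Deciding whether such a game has a subgame-perfect equilibrium (SPE) with payoffs between two thresholds is $\NP$-complete for pure strategies. We prove that it is undecidable when the players may randomize, for SPEs and Nash equilibria alike. This holds in one fixed game, in which every objective is to reach a set of terminal vertices and three players make all the choices. Earlier undecidability results needed chance vertices, simultaneous moves or numerical rewards. The problem remains undecidable for finite-memory strategies, and some thresholds are met by non-computable equilibria only. On the positive side, we characterize the outcomes of randomized SPEs through the negotiation function. It follows that the problem is still $\NP$-complete for thresholds in $\{0,1\}$, and that it is $\NP$-easy for two players and arbitrary thresholds.
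\end{abstract}

\section{Introduction}

A \emph{Nash equilibrium} (NE) is a profile of strategies from which nobody profits by deviating alone. In a game that unfolds over time, an NE may rest on threats that nobody would carry out. A \emph{subgame-perfect equilibrium} (SPE) excludes them: it must remain an NE after every history. In classical game theory, both notions are defined for \emph{randomized} strategies.

Multiplayer parity games are the standard model of a system whose components each pursue an $\omega$-regular goal. They always have SPEs~\cite{Ummels06}, so the algorithmic question is the \emph{constrained existence problem}: is there an equilibrium whose payoffs lie between two given thresholds? For pure strategies, Brice, Raskin and van den Bogaard~\cite{BRB22} showed that this problem is $\NP$-complete. We ask what happens when strategies are randomized, so that payoffs are winning probabilities.

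Randomization is known to cause undecidability in richer models: with chance vertices~\cite{UW11a}, with numerical rewards~\cite{UW11b}, or with simultaneous moves~\cite{BMS14}. The turn-based proofs rely on \emph{fractional threats}. A player is repeatedly offered a way out, worth for instance $\frac13$, and the equilibrium must promise that much at every visit. Such inequalities then drive a counter machine. Parity games have no fractional threats: as we will see, the best credible punishment of a deviation always leaves the deviator exactly $0$ or exactly $1$. To our knowledge, decidability in this most basic model was open, even for NEs and reachability objectives.

We show that the problem is undecidable all the same. In place of threats, we use the fact that a player who randomizes must be indifferent between the options they mix.

\paragraph*{Main contributions}

Our main result is that the constrained existence problem for randomized SPEs, or NEs, is not recursively enumerable (Theorem~\ref{thm_main}). The game is fixed, and only the thresholds vary. Its objectives are to reach terminal vertices, so it is both a B\"uchi and a coB\"uchi game. Three players control all the vertices; the others only serve to state the thresholds. Restricting to finite memory does not restore decidability, and there are thresholds that only non-computable equilibria meet (Theorem~\ref{thm_variants}).

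The proof has three steps. First, as long as only two players randomize, the product of their winning probabilities is a martingale. Together with a sum-of-squares identity, this lets one equation at the root control infinitely many random choices. The pair of winning probabilities is then forced to turn around a rectangle, choosing one digit per turn, so that the outcomes form a Cantor set (Lemma~\ref{lm_spiral}). Second, thresholds can impose polynomial equations on that set (Lemma~\ref{lm_poly}). Third, squaring a number with sparse digits doubles their positions, which is enough to run a Turing machine (Lemmas~\ref{lm_square} and~\ref{lm_turing}).

We also identify what remains tractable. We characterize the outcomes of randomized SPEs using the least fixed point of the negotiation function of~\cite{BRB21,BRB22} (Theorem~\ref{thm_char}). As a consequence, the $\NP$- and $\PSpace$-completeness results of~\cite{BRB22} extend to randomized SPEs under qualitative constraints (Theorem~\ref{thm_qual}). With two players, the full problem is $\NP$-easy (Theorem~\ref{thm_two}). The total number of players in our fixed game is a large constant, and we leave open the least number for which the problem is undecidable, as well as its exact degree of undecidability.

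\paragraph*{Related works}

In~\cite{BRB21}, Brice, Raskin and van den Bogaard introduce requirements and negotiation, building on a game of Flesch and Predtetchinski~\cite{FP17}. In~\cite{BRB22}, they apply these tools to pure SPEs in parity games; see also the thesis~\cite{Brice26}. Section~\ref{sec_nego} relies on their results, and adapts their game between Prover and Challenger.

In~\cite{UW11a}, Ummels and Wojtczak prove that constrained existence of NEs is undecidable in games with chance vertices; Das et al.~\cite{Das15} reduce the number of players. In~\cite{UW11b}, the closest work to ours, Ummels and Wojtczak remove the chance vertices, but they simulate them with non-Boolean terminal rewards. In~\cite{BMS14}, Bouyer, Markey and Stan treat concurrent games with three players. These results already hold when one only asks that a given player win almost surely. By Theorem~\ref{thm_qual}, such a constraint is decidable for SPEs in our model. For NEs with payoffs in $\{0,1\}$, it was shown in~\cite{UW09} that pure strategies suffice.

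In~\cite{HS20}, Hansen and S{\o}lvsten prove $\exists\mathbb{R}$-completeness for stationary strategies. Lemma~\ref{lm_poly} follows their idea of using gadgets for variables and products, although their gadgets use fractional threats. Littman et al.~\cite{Littman06} compute the equilibrium payoffs of finite two-player trees. Recently, Alluwaym, Main and Schewe~\cite{AMS26} studied the existence of simple equilibria for qualitative objectives, and Brice, Henzinger and Thejaswini~\cite{BHT26} gave an approximation algorithm for concurrent stopping games.

Martingales in which one of two coordinates is frozen at each step are the \emph{bi-martingales} of Aumann and Hart~\cite{AH86}. Our rectangle is a variant of the four-point configuration known from their work and from Tartar's~\cite{Tartar93}. Encoding computations by equations on digits is classical~\cite{JM84}, as is the congruence $F(X)^2\equiv F(X^2) \pmod 2$.

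\paragraph*{Structure of the paper}

Section~\ref{sec_background} fixes the definitions. Section~\ref{sec_nego} characterizes randomized SPEs, and Section~\ref{sec_algo} derives the decidable cases. Section~\ref{sec_lower}, which does not depend on those two sections, proves undecidability. Two proofs are given in appendices.

\section{Background}\label{sec_background}

\begin{defi}[Parity game]
A \emph{parity game} $G$ consists of a finite set $\Pi$ of players, a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_{i\in\Pi}$ of $V$, an initial vertex $v_0$, and a coloring $\kappa_i:V\to\N$ for each player. Player $i$ \emph{controls} $V_i$, which may be empty. A \emph{play} is an infinite path, and a \emph{history} is a finite nonempty path; they start from $v_0$ unless stated otherwise. We set $\mu_i(\rho)=1$, and say that $i$ \emph{wins} the play $\rho$, if the least value of $\kappa_i$ seen infinitely often along $\rho$ is even. Otherwise $\mu_i(\rho)=0$.
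\end{defi}

\begin{defi}[Strategy, outcome]
A \emph{strategy} $\sigma_i$ of player $i$ maps each history $h$ with $\last(h)\in V_i$ to a probability distribution on the successors of $\last(h)$. It is \emph{pure} if all these distributions are Dirac. It has \emph{finite memory} if they are output by a deterministic finite automaton reading $h$. It is \emph{computable} if an algorithm, given $h$, approximates them to any precision.

For a profile $\bsigma=(\sigma_i)_i$ and any history $h$, let $\Prb^{\bsigma}_h$ be the law of the play that starts with $h$ and then follows $\bsigma$. Let $\mu_i(\bsigma,h)$ be the probability that $i$ wins under this law. The \emph{outcome} of $\bsigma$ is $\Prb^{\bsigma}_{v_0}$. A history is \emph{on-path} if it has positive probability under the outcome.
\end{defi}

\begin{defi}[NE, SPE]
The profile $\bsigma$ is an \emph{NE from $h$} if $\mu_i((\bsigma_{-i},\sigma'_i),h)\leq\mu_i(\bsigma,h)$ for every player $i$ and every strategy $\sigma'_i$. It is an \emph{NE} if it is one from $v_0$, and an \emph{SPE} if it is one from every history.
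\end{defi}

By Kuhn's theorem in its infinite-horizon form~\cite{Aumann64}, strategies are equivalent to lotteries over pure strategies. Hence it suffices to consider pure deviations, and a deviator gains nothing from remembering private coin tosses.

\begin{pb}[Constrained existence problem]
Given a parity game and thresholds $\bx,\by\in([0,1]\cap\Q)^\Pi$, is there an SPE (resp.\ an NE) $\bsigma$ that \emph{meets} them, i.e.\ such that $x_i\leq\mu_i(\bsigma,v_0)\leq y_i$ for every $i$?
\end{pb}

The next two notions ignore what happens off the path.

\begin{defi}[Stability, indifference]
The profile $\bsigma$ is \emph{stable} if, from any on-path history, no player can increase their payoff by a deviation that keeps the history on-path. It is \emph{indifferent} if $\mu_i(\bsigma,hw)=\mu_i(\bsigma,h)$ whenever $hw$ is on-path and $\last(h)\in V_i$.
\end{defi}

\begin{lm}\label{lm_indiff}
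Every NE is stable, and every stable profile is indifferent.
\end{lm}
\begin{proof}
A profitable deviation from an on-path history $h$, used only when $h$ occurs, is profitable from $v_0$. If $\last(h)\in V_i$, then $\mu_i(\bsigma,h)$ is an average, with positive weights, of the values $\mu_i(\bsigma,hw)$ for $hw$ on-path. By stability none of them exceeds this average, so all are equal to it.
\end{proof}

\begin{ex}
Suppose that a single player wins by staying forever in a loop, but leaves it for a losing sink with probability $\frac12$ at each step. This profile is indifferent, since all its payoffs are $0$. It is not stable.
\end{ex}

\section{Negotiation and randomization}\label{sec_nego}

\subsection{Requirements, negotiation, and pure SPEs}

We first recall the tools of~\cite{BRB21,BRB22}. They involve pure strategies only.

\begin{defi}[Requirement, negotiation]
A \emph{requirement} is a map $\lambda:V\to\{0,1,+\infty\}$. A play $\rho$ is \emph{$\lambda$-consistent} if $\mu_i(\rho)\geq\lambda(v)$ whenever it visits some $v\in V_i$. A pure profile $\btau_{-i}$ from $v$ is \emph{$\lambda$-rational} if there is a pure strategy $\tau_i$ such that, after every history compatible with $\btau_{-i}$, the continuation generated by $\btau$ is $\lambda$-consistent. For $v\in V_i$, the value $\nego(\lambda)(v)$ is the infimum, over the $\lambda$-rational profiles $\btau_{-i}$ from $v$, of the best payoff of $i$ against $\btau_{-i}$, with $\inf\emptyset=+\infty$.
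\end{defi}

Let $\lambda_0$ be constantly $0$, and let $\lambda_{n+1}=\nego(\lambda_n)$.

\begin{thm}[\cite{BRB22}]\label{thm_pure}
In a parity game, the sequence $(\lambda_n)_n$ is non-decreasing, has values in $\{0,1\}$, and reaches the least fixed point $\lambda^*$ of $\nego$. From every vertex there is a pure SPE, and the plays generated by pure SPEs are exactly the $\lambda^*$-consistent ones. Deciding whether a requirement with values in $\{0,1\}$ is a fixed point of $\nego$ is $\NP$-easy. For pure SPEs, constrained existence with thresholds in $\{0,1\}^\Pi$ is $\NP$-complete, and deciding whether some SPE generates a play satisfying a given LTL formula is $\PSpace$-complete.
\end{thm}

\subsection{The outcomes of randomized SPEs}

One could expect randomization to allow new punishments, since the deviator no longer knows what the others are about to do. It does not.

\begin{thm}\label{thm_char}
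In a parity game, a probability measure on plays is the outcome of an SPE if and only if it is the outcome of a stable profile and almost every play is $\lambda^*$-consistent.
\end{thm}

\begin{proof}
\emph{Only if.} Let $\bsigma$ be an SPE. It is stable by Lemma~\ref{lm_indiff}. We show by induction on $n$ that for every history $h$, the part of the play that starts at $\last(h)$ is $\Prb^{\bsigma}_h$-almost surely $\lambda_n$-consistent. This is trivial for $n=0$. Assume it for $n$. As there are countably many histories, it suffices to prove that $\mu_i(\bsigma,h)=1$ whenever $v=\last(h)\in V_i$ and $\lambda_{n+1}(v)=1$.

Consider the following zero-sum game from $v$. At each vertex, Prover proposes a successor. If the vertex is in $V_i$, Challenger may \emph{deviate} to a different successor; otherwise the proposal is followed. Prover wins if both of the following hold:
\begin{enumerate}
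\item player $i$ loses the resulting play;
\item if there are finitely many deviations, then the suffix that starts at the vertex reached by the last one (the whole play, if there is none) is $\lambda_n$-consistent.
\end{enumerate}
This condition is Borel, so one side has a pure winning strategy~\cite{Martin75}. Suppose Prover has one. Her proposals define a pure profile $\btau$ on all the histories compatible with $\btau_{-i}$, since such a history determines where Challenger has deviated. By~(2), the profile $\btau_{-i}$ is $\lambda_n$-rational, and by~(1), player $i$ cannot win against it. This contradicts $\lambda_{n+1}(v)=1$. Hence Challenger has a winning strategy.

Let him use it against proposals drawn according to $\bsigma$, with $h$ as the past. This describes a deviation of player $i$ from $\bsigma$: at each of their vertices, they privately draw a proposal and submit it to Challenger's strategy. Fix a finite beginning of the zero-sum game that is empty or ends with a deviation, and let $g$ be the history of $G$ reached there. Given that beginning, the probability that there is no further deviation and that the suffix is not $\lambda_n$-consistent is at most the $\Prb^{\bsigma}_g$-probability of inconsistency, which is $0$. There are countably many such beginnings, so~(2) holds almost surely. Since Challenger always wins, (1) fails almost surely. Thus player $i$ can win almost surely from $h$, and $\mu_i(\bsigma,h)=1$ because $\bsigma$ is an SPE.

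\emph{If.} For each edge $vw$ with $v\in V_i$, choose a pure SPE $\btau^{vw}$ from $w$ that gives $i$ at most $\lambda^*(v)$. If $\lambda^*(v)=1$, any pure SPE will do. If $\lambda^*(v)=0$, then $i$ cannot win against some $\lambda^*$-rational profile from $v$. The history $vw$ is compatible with that profile, so some $\lambda^*$-consistent play from $w$ is lost by $i$, and Theorem~\ref{thm_pure} provides $\btau^{vw}$.

Let $\bsigma$ be stable and almost surely $\lambda^*$-consistent. Let $\bsigma'$ follow $\bsigma$ on-path, and switch to $\btau^{vw}$ when the history first goes off-path, along the edge $vw$. It has the same outcome as $\bsigma$, and it is an NE from every off-path history. Now consider a pure deviation of player $i$ from an on-path history. If it goes off-path just after the history $g$, then it yields at most $\lambda^*(\last(g))$ from there. By almost sure consistency, this is at most $\mu_i(\bsigma,g)$. So player $i$ does at least as well by reverting to $\sigma_i$ at every such $g$. The modified deviation stays on-path, and by stability it is not profitable.
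\end{proof}

\section{Algorithms}\label{sec_algo}

By Theorem~\ref{thm_char}, qualitative constraints cannot tell randomized SPEs from pure ones.

\begin{thm}\label{thm_qual}
For randomized SPEs in parity games, the constrained existence problem with thresholds in $\{0,1\}^\Pi$ is $\NP$-complete. Deciding whether some SPE satisfies a given LTL formula almost surely, or with positive probability, is $\PSpace$-complete.
\end{thm}
\begin{proof}
If an SPE meets Boolean thresholds, then almost every play of its outcome meets them and is $\lambda^*$-consistent. Any such play is generated by a pure SPE. Likewise, if a formula holds with positive probability, then some $\lambda^*$-consistent play satisfies it. Conversely, pure SPEs are SPEs. All these problems thus coincide with their pure versions, and Theorem~\ref{thm_pure} applies.
\end{proof}

With two players, indifference makes the two winning events independent. This leaves very few possibilities.

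\begin{thm}[App.~\ref{app_two}]\label{thm_two}
In a two-player parity game, the set of SPE payoff vectors is a union of closed faces of $[0,1]^2$: corners, sides, or the whole square. The SPE constrained existence problem for two players is $\NP$-easy.
\end{thm}

\section{Lower bounds}\label{sec_lower}

\subsection{Terminal games}

\begin{defi}[Terminal game]
A vertex is \emph{terminal} if it is its own only successor. In a \emph{terminal game}, each player wins exactly the plays that reach one of their \emph{winning} terminals. Such a game is \emph{tame} if there is a pure memoryless profile $\bzeta$ such that, for every player $i$ and every non-terminal $v\in V_i$, either all the successors of $v$ are terminals won by $i$, or $i$ cannot win from $v$ against $\bzeta_{-i}$.
\end{defi}

A terminal game is a parity game: give color $0$ to the winning terminals and $1$ to the other vertices. Using $2$ in place of $0$ makes it a coB\"uchi game. In tame games, indifference is all that matters.

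\begin{lm}\label{lm_tame}
In a tame game, every indifferent profile $\bsigma$ has the same outcome as some SPE, which has finite memory if $\bsigma$ has. Hence NEs, SPEs and indifferent profiles have the same outcomes.
\end{lm}
\begin{proof}
Follow $\bsigma$ on-path and $\bzeta$ off-path. This costs one more bit of memory. The profile $\bzeta$ is an NE from every history: player $i$ has no influence until a non-terminal vertex of $V_i$ is reached, and from there the result does not depend on what $i$ does.

Consider a deviation of player $i$ from an on-path history $h$. Follow the value $\mu_i(\bsigma,g)$ along the successive on-path histories $g$, and freeze it if $i$ goes off-path. By indifference, this is a bounded martingale. If $i$ goes off-path just after $g$, then by tameness either $\mu_i(\bsigma,g)=1$ or $i$ loses. If $i$ stays on-path and wins, then the martingale ends at $1$. So the payoff of the deviation is at most the expected limit of the martingale, which is $\mu_i(\bsigma,h)$. The last sentence of the lemma follows from Lemma~\ref{lm_indiff}.
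\end{proof}

From now on, players $1$, $2$ and $3$ control all the vertices. The other players are called \emph{spectators}.

\subsection{Product gadgets}

\begin{defi}[Product gadget]
In a \emph{product gadget}, player $3$ chooses a bit $\alpha$, then another player chooses a bit $\beta$, and one of four terminals is reached accordingly. Player $3$ wins iff $\beta=1$. There are three types.
\begin{itemize}
\item \emph{Type $(i,j)$}, for $\{i,j\}=\{1,2\}$. Player $i$ wins iff $\alpha=1$ or $\beta=1$, and player $j$ wins iff $\alpha=\beta=1$. The bit $\beta$ is chosen by $i$ if $\alpha=1$, and by $j$ if $\alpha=0$.
\item \emph{Neutral.} Players $1$ and $2$ always lose, and $\beta$ is chosen by player $2$.
\end{itemize}
\end{defi}

The player who chooses $\beta$ is always indifferent. Player $3$ is indifferent exactly when $\alpha$ and $\beta$ are independent. In that case, let $r$ and $s$ be the probabilities of $\alpha=1$ and of $\beta=1$. In type $(i,j)$, player $i$ gets $r+s-rs$ and player $j$ gets $rs$.

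The next lemma bounds the product of these two payoffs from below by an expectation, with equality at a single point of our choice. For $a,b\in(0,1)$, let $L_a(r)=2ar-a^2$ and
\[
\varphi_{a,b}(r,s)=s\,L_a(r)+r\,L_b(s)-L_a(r)L_b(s).
\]
This function is affine in each of its two arguments. For independent bits, the expectation of $\varphi_{a,b}(\alpha,\beta)$ is therefore $\varphi_{a,b}(r,s)$.

\begin{lm}\label{lm_pin}
For $r,s\in[0,1]$, we have $rs(r+s-rs)\geq\varphi_{a,b}(r,s)$, with equality iff $(r,s)=(a,b)$.
\end{lm}
\begin{proof}
Expanding with $(r-a)^2=r^2-L_a(r)$ and $(s-b)^2=s^2-L_b(s)$ gives
\[
rs(r+s-rs)-\varphi_{a,b}(r,s)=(r-a)^2s(1-s)+(s-b)^2r(1-r)+(r-a)^2(s-b)^2.
\]
The three terms are non-negative. If the third vanishes, then $r=a$ or $s=b$. If the first two vanish as well, then each of these equalities implies the other, because $a,b\in(0,1)$.
\end{proof}

Let $(x,y)\in(0,1)^2$ satisfy $(x+y)^2\geq4y$. The polynomial $X^2-(x+y)X+y$ has real roots $a,b$. It is positive at $0$ and at $1$, and minimal between them, so $a,b\in(0,1)$. Taking $(r,s)=(a,b)$, in either order, gives players $1$ and $2$ the payoffs $(x,y)$ in type $(1,2)$. We call $(a,b)$ \emph{parameters} of the point $(x,y)$. Symmetrically, the points with $(x+y)^2\geq4x$ have parameters in type $(2,1)$.

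\subsection{The spiral}

Fix a finite nonempty alphabet $D$ and a rational $\delta\in(0,\frac1{100}]$. Choose distinct rationals $y_d\in(\frac12,\frac34)$ for $d\in D$. Rationals $\xi_d\in(0,\frac1{16})$ will be chosen below.

\begin{defi}[Spiral]
The terminal game $\Spi(D,\delta)$ has a directed cycle with one vertex for each row of the table below, in that order, starting from $\eup$. Each vertex $k$ of the cycle has one other successor, the root of its own product gadget, called the \emph{exit} $k$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
vertex $k$ & controlled by & type of the exit & point $e_k$ & line $\ell_k$\\
\hline
$\eup$ & $1$ & $(1,2)$ & $(\frac1{16},\frac1{1024})$ & $x=\frac1{16}$\\
each $d\in D$ & $2$ & $(2,1)$ & $(\xi_d,y_d)$ & $y=y_d$\\
$\edown$ & $1$ & $(2,1)$ & $(\frac12,\frac{15}{16})$ & $x=\frac12$\\
$\eleft$ & $2$ & $(1,2)$ & $(\frac{15}{16},\frac12)$ & $y=\frac12$\\
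\hline
\end{tabular}
\end{center}
\end{defi}

The points and lines are not part of the game. They lie in the plane of the payoffs $(x,y)$ of players $1$ and $2$ (Figure~\ref{fig_spiral}). Each $e_k$ has parameters in the indicated type, since $(\frac1{16})^2=\frac4{1024}$, since $y_d^2>\frac14>4\xi_d$, and since $(\frac{23}{16})^2>2$. A \emph{crossing} is a point that lies on two of the lines. No $e_k$ is a crossing.

\begin{figure}
\centering
\begin{tikzpicture}[>=latex,scale=0.85]
\draw[dotted] (1.5,0.3)--(1.5,4.6);
\draw[dotted] (5,0.5)--(5,4.8);
\draw[dotted] (0.3,1.5)--(6.8,1.5);
\draw[dotted] (0.3,2.7)--(6.4,2.7);
\draw[dotted] (0.6,3.6)--(6.4,3.6);
\draw[->,thick] (1.5,1.5)--(1.5,2.7);
\draw[->,thick] (1.5,2.7)--(1.5,3.6);
\draw[->,thick] (1.5,2.7)--(5,2.7);
\draw[->,thick] (1.5,3.6)--(5,3.6);
\draw[->,thick] (5,3.6)--(5,1.5);
\draw[->,thick] (5,1.5)--(1.5,1.5);
\fill (1.5,0.3) circle (2pt) node[right] {$e_{\eup}$};
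\fill (5,4.8) circle (2pt) node[right] {$e_{\edown}$};
\fill (6.8,1.5) circle (2pt) node[right] {$e_{\eleft}$};
\fill (0.3,2.7) circle (2pt) node[left] {$e_d$};
\fill (0.6,3.6) circle (2pt) node[left] {$e_{d'}$};
\node[below left] at (1.5,1.5) {$(\frac1{16},\frac12)$};
\end{tikzpicture}
\caption{The payoffs of players $1$ and $2$ for $D=\{d,d'\}$, not to scale. Using the exit $k$ with positive probability pushes the remaining payoff away from $e_k$, along $\ell_k$.}
\label{fig_spiral}
\end{figure}

The \emph{turn with digit $d$} consists of the four moves
\[
(\tfrac1{16},\tfrac12)\xrightarrow{\ \eup\ }(\tfrac1{16},y_d)\xrightarrow{\ d\ }(\tfrac12,y_d)\xrightarrow{\ \edown\ }(\tfrac12,\tfrac12)\xrightarrow{\ \eleft\ }(\tfrac1{16},\tfrac12).
\]
The \emph{ratio} of a move from $z$ to $z'$ with label $k$ is $|z-e_k|/|z'-e_k|$. The four ratios are
\[
f_d=\frac{\frac12-\frac1{1024}}{y_d-\frac1{1024}}>\frac12,\qquad
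g_d=\frac{\frac1{16}-\xi_d}{\frac12-\xi_d},\qquad
\frac{\frac{15}{16}-y_d}{\frac7{16}}>\frac37,\qquad
\frac12 .
\]
The three ratios other than $g_d$ have a product greater than $\frac1{10}$. As $\xi_d$ ranges over the rationals of $(0,\frac1{16})$, the ratio $g_d$ ranges over those of $(0,\frac18)$. We can therefore choose $\xi_d$ so that \emph{the product of the four ratios is $\delta$}. Let $c_d=f_d(1-g_d)$, a positive rational.

Given a profile, let $p_{k\alpha\beta}$ be the probability of ending in the exit $k$ with the bits $\alpha,\beta$.

\begin{defi}[Tightness]
The vector $p$ is \emph{tight} if its entries sum to $1$, it gives players $1$ and $2$ the payoffs $(\frac1{16},\frac12)$, and, for some parameters $(a_k,b_k)$ of the points $e_k$,
\begin{equation}\label{eq_tight}
\sum_{k,\alpha,\beta}p_{k\alpha\beta}\,\varphi_{a_k,b_k}(\alpha,\beta)=\frac1{32}.
\end{equation}
\end{defi}

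\begin{lm}\label{lm_spiral}
For every indifferent profile of $\Spi(D,\delta)$ whose vector $p$ is tight, there is a \emph{digit sequence} $(d_n)_{n\geq0}\in D^\omega$ such that, for every $d\in D$,
\begin{equation}\label{eq_digits}
\sum_{\alpha,\beta}p_{d\alpha\beta}=c_dZ_d,\qquad\text{where}\quad Z_d=\sum_{n\,:\,d_n=d}\delta^n .
\end{equation}
It is ultimately periodic if the profile has finite memory. Conversely, every sequence of $D^\omega$ is the digit sequence of such a profile, which can be chosen with finite memory if the sequence is ultimately periodic.
\end{lm}

\begin{proof}
Let $h_t$ be the history that stays in the cycle for $t$ steps, let $k_t$ be its last vertex, and let $m_t$ be its probability. By tightness, $m_t\to0$. When $m_t>0$, let $z_t$ be the payoffs of players $1$ and $2$ from $h_t$, and let $q_t$ be the probability of exiting at $h_t$. If also $q_t>0$, we call $t$ \emph{active}. The two bits of that exit are then independent, with probabilities $(r_t,s_t)$, and they give players $1$ and $2$ some payoffs $z'_t$. Omitting the terms with weight zero, here and below, we have
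\begin{equation}\label{eq_rec}
m_tz_t=m_tq_t\,z'_t+m_{t+1}z_{t+1},\qquad m_t=m_tq_t+m_{t+1}.
\end{equation}

\emph{Each exit yields its intended point.} Let $\pi(x,y)=xy$. By indifference, the points that appear in~\eqref{eq_rec} share the coordinate of the player who controls $k_t$. Since $\pi$ is linear in the other coordinate, we get $m_t\pi(z_t)=m_tq_t\pi(z'_t)+m_{t+1}\pi(z_{t+1})$. Summing over $t$ gives
\[
\frac1{32}=\pi(z_0)=\sum_t m_tq_t\,\pi(z'_t)=\sum_t m_tq_t\;r_ts_t(r_t+s_t-r_ts_t).
\]
On the other hand, by independence, Equation~\eqref{eq_tight} reads $\frac1{32}=\sum_t m_tq_t\,\varphi_{a_{k_t},b_{k_t}}(r_t,s_t)$. Lemma~\ref{lm_pin} then forces $(r_t,s_t)=(a_{k_t},b_{k_t})$, and so $z'_t=e_{k_t}$, at every active time. By indifference again, $z_t\in\ell_{k_t}$ at every active time.

\emph{The point $z_t$ moves from crossing to crossing.} At inactive times, neither $z_t$ nor $m_t$ changes. Group the active times into \emph{phases}, i.e.\ maximal blocks of consecutive active times that use the same exit. There is at least one phase, since $m_t\to0$. Suppose that a phase with exit $k$ starts at a crossing $z$, with probability $m$. By~\eqref{eq_rec}, the vector $m_t(z_t-e_k)$ remains equal to $m(z-e_k)$ during that phase, and it is nonzero because $e_k$ is not a crossing. So $m_t$ remains bounded away from $0$, and this phase is not the last one. It ends at a point $z'\in\ell_k$ on the same side of $e_k$ as $z$, and strictly farther. This point also lies on the line of the next phase, so it is a crossing. The phase multiplies $m_t$ by $|z-e_k|/|z'-e_k|$.

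\emph{The phases form turns.} Start from the crossing $(\frac1{16},\frac12)$. A phase with exit $\eleft$ would move to the left, where there is no crossing. So the phase uses $\eup$, and ends at some $(\frac1{16},y_d)$. The next phase must use the other line through that point, hence the exit $d$, and it ends at $(\frac12,y_d)$. The next one uses $\edown$. It cannot end at a point $(\frac12,y_{d'})$, since the following phase would then move to the right, where there is no crossing. So it ends at $(\frac12,\frac12)$. The next phase uses $\eleft$, and ends at $(\frac1{16},\frac12)$.

By induction, the phases form an infinite sequence of turns, with digits $d_0,d_1,\dots$ Turn number $n$ starts with probability $\delta^n$, and sends the probability $\delta^nf_{d_n}(1-g_{d_n})$ to the exit $d_n$. This proves~\eqref{eq_digits}. If the profile has finite memory, then $(k_t,q_t)_t$ is ultimately periodic, and so is $(d_n)_n$.

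\emph{Conversely}, let $(d_n)_n$ be given. On passage number $n$ through the cycle, at each of the vertices $\eup$, $d_n$, $\edown$ and $\eleft$, stay in the cycle with probability equal to the ratio of the corresponding move of the turn with digit $d_n$. At the other vertices, stay in the cycle. In the exit $k$, draw independent bits with probabilities $(a_k,b_k)$. The points visited by these turns satisfy the recurrence~\eqref{eq_rec} with $z'_t=e_{k_t}$. Since $m_t\to0$, this recurrence has only one bounded solution, so those points are the actual payoffs $z_t$. The profile is therefore indifferent, and the computations above give tightness and~\eqref{eq_digits}. It has finite memory if $(d_n)_n$ is ultimately periodic.
\end{proof}

\subsection{Polynomial constraints}

We now let thresholds impose polynomial equations on the vector $p$.

\begin{lm}\label{lm_poly}
Let $\Phi$ be a finite system of polynomial equations with rational coefficients. Its unknowns range over $[0,1]$ and include the entries of $p$, and it has a parameter $\theta\in[0,1]$. There is a tame game $G$, independent of $\theta$, that contains $\Spi(D,\delta)$, and there are thresholds computable from any rational $\theta$, such that:
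\begin{enumerate}
\item every NE of $G$ that meets the thresholds enters the spiral with positive probability, and induces there an indifferent profile whose vector $p$ is tight and extends to a solution of $\Phi$;
\item conversely, if such a profile of the spiral exists, then some SPE of $G$ meets the thresholds, and it has finite memory if that profile has.
\end{enumerate}
\end{lm}

\begin{proof}
Tightness is itself a polynomial system, with the parameters $a_k,b_k$ as further unknowns, constrained by their sum and their product. Add it to $\Phi$. Write each equation as an equality between two polynomials with non-negative coefficients, and scale it so that the coefficients of each side sum to at most $1$. All monomials, terms and partial sums then lie in $[0,1]$. By naming them, and copying unknowns when needed, we may assume that each equation has one of the forms
\[
X=c,\qquad X=X',\qquad X+X'=X'',\qquad XX'=X'',
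\]
where the unknowns are distinct, and $c$ is either $\theta$ or a rational of $[0,1]$.

\emph{The game.} Take one neutral gadget for each unknown, and one for each product equation. Let $N$ be their number. These gadgets and the spiral are the \emph{components} of $G$. At the initial vertex, player $1$ goes either to the spiral or to a vertex $v_1$. At $v_1$, player $2$ goes either to one of the $N$ gadgets or to a terminal $\top$, which player $1$ wins and players $2$ and $3$ lose.

Let $\bzeta$ choose every bit to be $0$, avoid $\top$, and be arbitrary in the cycle and at the initial vertex. In a non-neutral gadget, the player who moves after $\alpha=1$ wins at both successors. At every other vertex where $\beta$ is chosen, the player who moves loses at both successors. Player $3$ cannot win against $\bzeta_{-3}$ from the root of a gadget, since $\beta=0$. Finally, let $i\in\{1,2\}$ play against $\bzeta_{-i}$ from the initial vertex, from $v_1$, or from the cycle. Any gadget that is reached has $\alpha=0$, and if $i$ could still win there, then $\beta$ is chosen by the other player and is $0$. Player $1$ cannot reach $\top$, and player $2$ loses there. So $G$ is tame.

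\emph{The thresholds.} Players $1$, $2$ and $3$ are unconstrained. To force the probability of a set of terminals to a given value, we add a spectator who wins on that set, with both thresholds equal to that value. Let $\eta=15/(15+16N)$. We force the terminals of each component to have total probability $\eta$, and $\top$ to have probability $N\eta/15$. These numbers sum to $1$, so each component is entered with probability $\eta$, and is left for a terminal almost surely.

For a set $T$ of terminals of a component, let $[T]$ be its probability given that this component is entered. If $T$ and $T'$ belong to different components, we can impose $[T]=[T']$, by forcing the union of $T$ with the complement of $T'$ in its component to have probability $\eta$. We can impose $[T]+[T']=[T'']$ for three different components in the same way, and $[T]=c$ by forcing $T$ to have probability $\eta c$.

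Represent each unknown by the value $[\alpha=1]$ in its gadget. We impose that the unknown $p_{k\alpha\beta}$ equals the value of the corresponding terminal of the spiral, and we impose all the linear equations. For an equation $XX'=X''$, we impose $[\alpha=1]=X$, $[\beta=1]=X'$ and $[\alpha=\beta=1]=X''$ in its gadget.

\emph{Correctness.} An NE is indifferent, so the two bits of each neutral gadget are independent, and the product equations hold. This proves~(1). For~(2), enter the spiral with probability $\eta$. At $v_1$, go to $\top$ with probability $\frac1{16}$, and to each gadget with probability $\frac{15}{16N}$. In the neutral gadgets, draw independent bits according to the solution of $\Phi$. Player $1$ gets $\frac1{16}$ at both successors of the initial vertex, and player $2$ gets $0$ at all the successors of $v_1$. So the profile is indifferent. It meets the thresholds, and Lemma~\ref{lm_tame} turns it into an SPE.
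\end{proof}

\subsection{Computing by squaring}

It remains to show that polynomial equations on the numbers $Z_d$ can describe infinite computations. Linear equations will express the run of a finite automaton. Squaring will let that automaton read again, at position $2n$, what it wrote at position $n$.

Let $\Gamma$ be a finite alphabet with a \emph{blank} $\square$ and a \emph{marker} $\#$. The \emph{dilation} of $A\in\Gamma^\omega$ is defined by $\dil(A)_{2n}=A_n$ and $\dil(A)_{2n+1}=\square$. An \emph{input} is a sequence $I\in\Gamma^\omega$ with finitely many non-blank symbols.

\begin{defi}[Sparse automaton, solution]
Consider a nondeterministic finite automaton $\Aut$, with one initial state and no acceptance condition, that reads triples $(A_n,B_n,I_n)\in\Gamma^3$ for $n=0,1,\dots$ It is \emph{sparse} if along every run we have $A_0=\square$ and, for $n\geq2$:
\begin{itemize}
\item if $A_n=\#$, then $B_n=\#$;
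\item if $A_n\neq\square$, then $B_n\neq\square$ or $B_{n-1}=\#$.
\end{itemize}
A \emph{solution} for the input $I$ is an infinite run that reads $(A,\dil(A),I)$ for some $A$.
\end{defi}

Let $\N_2$ be the set of integers with one or two $1$s in binary. We need two observations.

\begin{description}
\item[(O1)] If a run of a sparse automaton has $B_n=\dil(A)_n$ for all $n<n_0$, then below $n_0$, the sequence $A$ has markers only at powers of $2$, and non-blank symbols only in $\N_2$. This follows by induction on the position: for $n\geq2$, a marker at $n$ requires a marker at $n/2$, and a non-blank symbol at $n$ requires a non-blank symbol at $n/2$ or a marker at $(n-1)/2$.
\item[(O2)] Each integer $n$ is the sum of at most $192$ ordered pairs of elements of $\N_2$. Indeed, such a pair writes $n$ as a sum of at most four powers of $2$. The largest lies in $[n/4,n]$, which leaves at most $3$ choices. In the same way there are at most $2$, $2$ and $1$ choices for the following ones. Each of these $12$ multisets splits into a pair in at most $16$ ways.
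\end{description}

Fix a sparse automaton $\Aut$. Number its states from $0$, the initial one, and number the symbols of $\Gamma$ from $0$, the blank. Let $K\geq192$ be an integer larger than all these numbers, and let $\delta=1/(4K)$. If integers $j_n\in[-K,K]$ are not all zero, and $j_{n_0}$ is the first nonzero one, then
\begin{equation}\label{eq_gap}
\Big|\sum_n j_n\delta^n\Big|\geq\delta^{n_0}\Big(1-\frac{K\delta}{1-\delta}\Big)\geq\frac{\delta^{n_0}}2 .
\end{equation}

A letter of $D$ consists of a transition of $\Aut$, together with an integer $H^\gamma\in\{0,\dots,K\}$ for each non-blank $\gamma\in\Gamma$, such that $H^\gamma$ is odd iff the transition reads $\gamma$ on the track $B$. For a function $\psi:D\to\N$ and a digit sequence $(d_n)_n$, let
\[
\langle\psi\rangle=\sum_{d\in D}\psi(d)Z_d=\sum_n\psi(d_n)\delta^n .
\]
By~\eqref{eq_digits}, this is a linear form in $p$ with rational coefficients. Let $\mathsf{src}$, $\mathsf{tgt}$ and $\mathsf{in}$ give the source state, the target state and the input symbol of a letter. Let $\chi^\gamma$ be $1$ on the letters that read $\gamma$ on the track $A$, and $0$ on the others. The system $\Phi_{\Aut}$ is
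\[
\langle\mathsf{src}\rangle=\delta\,\langle\mathsf{tgt}\rangle,\qquad
\langle\mathsf{in}\rangle=\theta,\qquad
\langle\chi^\gamma\rangle^2=\langle H^\gamma\rangle\quad\text{for each }\gamma\neq\square .
\]
For an input $I$, let $\theta_I=\sum_n I_n\delta^n$, a rational of $[0,1]$.

\begin{lm}\label{lm_square}
If a digit sequence satisfies $\Phi_{\Aut}$ with $\theta=\theta_I$, then its transitions form a solution for $I$. Conversely, every solution for $I$ comes from such a digit sequence, which is ultimately periodic if the solution is.
\end{lm}

\begin{proof}
By~\eqref{eq_gap}, the first equation says that the transitions form a run from the initial state, and the second says that this run reads $I$ on the input track. Let $A$ and $B$ be its other two tracks. We prove $B_{n_0}=\dil(A)_{n_0}$, assuming that this holds at all smaller positions.

Fix $\gamma\neq\square$. Let $F=\langle\chi^\gamma\rangle$, and let $\tilde F$ be the sum of the terms of index less than $n_0$ in that series. Write $\tilde F^2=\sum_n R_n\delta^n$, where $R_n$ counts the ordered pairs of positions below $n_0$ that both carry $\gamma$ in $A$ and have sum $n$. By (O1) and (O2), we have $R_n\leq K$. Since $A_0=\square$, both $F$ and $\tilde F$ are at most $\delta/(1-\delta)$. Hence
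\[
\Big|\sum_n\big(H^\gamma(d_n)-R_n\big)\delta^n\Big|=(F-\tilde F)(F+\tilde F)\leq\frac{2\delta^{n_0+1}}{(1-\delta)^2}<\frac{\delta^{n_0}}2 .
\]
By~\eqref{eq_gap}, this implies $H^\gamma(d_{n_0})=R_{n_0}$. Pairs of distinct positions are counted twice, so $R_{n_0}$ is odd iff $n_0$ is even and $A_{n_0/2}=\gamma$. (For $n_0=0$, both sides are false.) By the definition of $D$, we conclude that $B_{n_0}=\gamma$ iff $\dil(A)_{n_0}=\gamma$.

Conversely, given a solution, let $H^\gamma(d_n)$ count the ordered pairs of positions that both carry $\gamma$ in $A$ and have sum $n$. This number is at most $K$ by (O1) and (O2), it has the required parity, and $\Phi_{\Aut}$ holds. If the solution is ultimately periodic, then $A$ is eventually blank, because $\N_2$ has density zero. The numbers $H^\gamma(d_n)$ are then eventually $0$.
\end{proof}

The set $\N_2$ has $k+1$ elements in the interval $[2^k,2^{k+1})$. This is room for a marker and $k$ tape cells, and dilation copies them into the next interval. Sparse automata can therefore simulate Turing machines.

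\begin{lm}[App.~\ref{app_turing}]\label{lm_turing}
For every nondeterministic Turing machine $M$, there are sparse automata $\Aut_M$ and $\Aut'_M$, and a computable map from words $u$ to inputs $I^u$, such that:
\begin{enumerate}
\item $\Aut_M$ has a solution for $I^u$ iff $M$ has an infinite run on $u$, and such a run can be computed from any solution;
\item if $M$ is deterministic, then $\Aut'_M$ has an ultimately periodic solution for $I^u$ iff $M$ halts on $u$.
\end{enumerate}
\end{lm}

\subsection{Undecidability}

For a sparse automaton $\Aut$, let $G_{\Aut}$ be the game that Lemma~\ref{lm_poly} builds from $\Spi(D,\delta)$ and $\Phi_{\Aut}$. The \emph{thresholds of an input $I$} are those obtained for $\theta=\theta_I$. By Lemmas~\ref{lm_poly}, \ref{lm_spiral} and~\ref{lm_square}, an NE that meets them determines a solution for $I$, which is ultimately periodic if the NE has finite memory. Conversely, a solution for $I$ yields an SPE that meets them, which has finite memory if the solution is ultimately periodic.

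\begin{thm}\label{thm_main}
There is a terminal game, with all its vertices controlled by three players, in which NEs and SPEs have the same outcomes, and for which the set of rational thresholds met by some SPE is not recursively enumerable. In particular, the constrained existence problem is undecidable, for SPEs and for NEs, in parity, B\"uchi and coB\"uchi games.
\end{thm}
\begin{proof}
Let $M$ be a deterministic universal machine, and take the tame game $G_{\Aut_M}$. Its NEs and SPEs have the same outcomes by Lemma~\ref{lm_tame}. The thresholds of $I^u$ are computable from $u$. By Lemma~\ref{lm_turing}, they are met by an SPE iff $M$ does not halt on $u$.
\end{proof}

\begin{rk}
Upper thresholds are not needed. To force a set of terminals to have probability $c$, demand at least $c$ for a spectator who wins on that set, and at least $1-c$ for a spectator who wins on all the other terminals.
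\end{rk}

\begin{thm}\label{thm_variants}
Among the terminal games with all vertices controlled by three players:
\begin{enumerate}
\item there is one for which it is undecidable whether given thresholds are met by a finite-memory SPE, or by a finite-memory NE;
\item there is one in which some rational thresholds are met by an SPE, but by no computable NE.
\end{enumerate}
\end{thm}
\begin{proof}
For~(1), take $G_{\Aut'_M}$ with $M$ deterministic and universal. The thresholds of $I^u$ are met by a finite-memory SPE, or NE, iff $M$ halts on $u$.

For~(2), take a decidable infinite binary tree with no computable infinite branch~\cite{Kleene52}. Let $M$ guess bits one at a time, and halt as soon as the guessed word leaves that tree. It has infinite runs on the empty word $\varepsilon$, but no computable one. In $G_{\Aut_M}$, the thresholds of $I^\varepsilon$ are thus met by an SPE. Suppose that a computable NE meets them. The probability of each terminal can be approximated from below, and these probabilities sum to $1$, so they are computable. Hence so are the numbers $Z_d$, and, by the gap~\eqref{eq_gap}, so is the digit sequence. This gives a computable solution, and a computable infinite run of $M$, a contradiction.
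\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS26} M.~Alluwaym, J.~C.~A. Main, and S.~Schewe. Simple Nash equilibria for qualitative multiplayer games. arXiv:2607.07151, 2026.
\bibitem{Aumann64} R.~J. Aumann. Mixed and behavior strategies in infinite extensive games. In \emph{Advances in Game Theory}. Princeton University Press, 1964.
\bibitem{AH86} R.~J. Aumann and S.~Hart. Bi-convexity and bi-martingales. \emph{Israel Journal of Mathematics}, 54, 1986.
\bibitem{BMS14} P.~Bouyer, N.~Markey, and D.~Stan. Mixed Nash equilibria in concurrent terminal-reward games. In \emph{FSTTCS}, 2014.
\bibitem{Brice26} L.~Brice. \emph{Equilibria in Multiplayer Graph Games: An Algorithmic Study}. PhD thesis, Universit\'e libre de Bruxelles. arXiv:2605.19954.
\bibitem{BHT26} L.~Brice, T.~A. Henzinger, and K.~S. Thejaswini. Algorithms for equilibria in concurrent stopping games. arXiv:2607.24219, 2026.
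\bibitem{BRB21} L.~Brice, J.-F. Raskin, and M.~van~den Bogaard. Subgame-perfect equilibria in mean-payoff games. In \emph{CONCUR}, 2021.
\bibitem{BRB22} L.~Brice, J.-F. Raskin, and M.~van~den Bogaard. On the complexity of SPEs in parity games. In \emph{CSL}, 2022.
\bibitem{Das15} A.~Das, S.~N. Krishna, L.~Manasa, A.~Trivedi, and D.~Wojtczak. On pure Nash equilibria in stochastic games. In \emph{TAMC}, 2015.
\bibitem{FP17} J.~Flesch and A.~Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. \emph{Mathematics of Operations Research}, 42(4), 2017.
\bibitem{HS20} K.~A. Hansen and S.~C. S{\o}lvsten. $\exists\mathbb{R}$-completeness of stationary Nash equilibria in perfect information stochastic games. In \emph{MFCS}, 2020. arXiv:2006.08314.
\bibitem{JM84} J.~P. Jones and Y.~V. Matijasevi\v{c}. Register machine proof of the theorem on exponential Diophantine representation of enumerable sets. \emph{Journal of Symbolic Logic}, 49(3), 1984.
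\bibitem{Kleene52} S.~C. Kleene. Recursive functions and intuitionistic mathematics. In \emph{Proceedings of the International Congress of Mathematicians 1950}, 1952.
\bibitem{Littman06} M.~L. Littman, N.~Ravi, A.~Talwar, and M.~Zinkevich. An efficient optimal-equilibrium algorithm for two-player game trees. In \emph{UAI}, 2006.
\bibitem{Martin75} D.~A. Martin. Borel determinacy. \emph{Annals of Mathematics}, 102(2), 1975.
\bibitem{Tartar93} L.~Tartar. Some remarks on separately convex functions. In \emph{Microstructure and Phase Transition}. Springer, 1993.
\bibitem{Ummels06} M.~Ummels. Rational behaviour and strategy construction in infinite multiplayer games. In \emph{FSTTCS}, 2006.
\bibitem{UW09} M.~Ummels and D.~Wojtczak. Decision problems for Nash equilibria in stochastic games. In \emph{CSL}, 2009.
\bibitem{UW11a} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. \emph{Logical Methods in Computer Science}, 7(3), 2011.
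\bibitem{UW11b} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in limit-average games. In \emph{CONCUR}, 2011. arXiv:1109.6220.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm_two}}\label{app_two}

\noindent\textbf{Theorem~\ref{thm_two}.} \emph{In a two-player parity game, the set of SPE payoff vectors is a union of closed faces of $[0,1]^2$: corners, sides, or the whole square. The SPE constrained existence problem for two players is $\NP$-easy.}

\begin{proof}
A \emph{witness} for a face is a set of $\lambda^*$-consistent plays, of the following form.
\begin{itemize}
\item For a corner: one play with those payoffs.
\item For the side $y=b$: two plays, with payoffs $(0,b)$ and $(1,b)$, that separate at a vertex of player $2$. The sides $x=a$ are treated symmetrically.
\item For the square: witnesses for $y=0$ and for $y=1$, such that the four plays first separate at a vertex of player $1$, each pair taking its own successor; or the symmetric configuration.
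\end{itemize}
Given a witness, every point of the face is the payoff of an indifferent profile whose outcome is supported on those plays. There are finitely many branchings, so that profile is stable by backward induction. By Theorem~\ref{thm_char}, the point is an SPE payoff.

Conversely, let $\bsigma$ be an SPE, and write $(x_h,y_h)$ for its payoffs from an on-path history $h$. By L\'evy's zero-one law, $(x_h,y_h)$ converges to $(\mu_1,\mu_2)$ along almost every play. By indifference, one coordinate is frozen at each step, so $x_hy_h$ is a bounded martingale. Hence $x_hy_h$ is the probability that both players win, and $\mu_1$ and $\mu_2$ are independent under $\Prb^{\bsigma}_h$.

We claim that \emph{if $0<x_h<1$ and $\Prb^{\bsigma}_h(\mu_2=b)>0$, then the side $y=b$ has a witness that extends $h$.} Along almost every play from $h$ with $\mu_2=b$, this event keeps a positive conditional probability, and the first coordinate eventually changes. So there is an on-path extension $g$ of $h$ with $\Prb^{\bsigma}_g(\mu_2=b)>0$, and with two on-path successors such that $x_{gw}>x_{gw'}$. Then $\last(g)\in V_2$ and $y_{gw}=y_{gw'}=y_g$. By independence, the payoffs $(1,b)$ have positive probability from $gw$, and the payoffs $(0,b)$ have positive probability from $gw'$. Almost every play is $\lambda^*$-consistent by Theorem~\ref{thm_char}, which proves the claim. The symmetric claim holds as well.

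If the payoff $(x,y)$ of $\bsigma$ is a corner, then almost every play is a witness for it. If it lies elsewhere on a side, the claim gives a witness for that side. If it is interior, take a shortest on-path history $g$ with an on-path successor whose payoffs differ from $(x,y)$, and assume by symmetry that $\last(g)\in V_1$. Then $g$ has on-path successors with $y_{gw}>y_{gw'}$ and $x_{gw}=x_{gw'}=x$. Applying the claim to $gw$ with $b=1$, and to $gw'$ with $b=0$, gives a witness for the square.

Finally, witnesses can be chosen of polynomial size. Cut the tree of a witness just after its branchings. Remove the cycles from each finite piece. Replace each infinite piece by a lasso of polynomial size with the same first vertex, the same set of vertices visited infinitely often, and no new vertex. This preserves the payoffs, the branchings and consistency. An $\NP$ algorithm guesses a fixed point $\lambda$ of $\nego$ with its certificate (Theorem~\ref{thm_pure}), a face that contains a point between the thresholds, and a small witness for that face made of $\lambda$-consistent plays. It is sound because $\lambda\geq\lambda^*$, and complete because it may guess $\lambda=\lambda^*$.
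\end{proof}

\section{Proof of Lemma~\ref{lm_turing}}\label{app_turing}

\noindent\textbf{Lemma~\ref{lm_turing}.} \emph{For every nondeterministic Turing machine $M$, there are sparse automata $\Aut_M$ and $\Aut'_M$, and a computable map from words $u$ to inputs $I^u$, such that: (1) $\Aut_M$ has a solution for $I^u$ iff $M$ has an infinite run on $u$, and such a run can be computed from any solution; (2) if $M$ is deterministic, then $\Aut'_M$ has an ultimately periodic solution for $I^u$ iff $M$ halts on $u$.}

\begin{proof}
We may assume that $M$ has one tape, with cells $1,2,\dots$, that its head starts on cell $1$ and never falls off the tape, and that it stops only by entering a halting state. Write configurations over an alphabet $\Gamma_M$, in which the scanned cell also carries the state. Let $\flat\in\Gamma_M$ stand for an empty cell, and let $\Gamma=\Gamma_M\uplus\{\square,\#\}$. For $1\leq k\leq\max(|u|,1)$, the input $I^u$ carries cell $k$ of the initial configuration at position $2^k+1$. It is blank elsewhere.

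The automaton $\Aut_M$ requires $A_0=\square$ and $A_1=\#$. For $n\geq2$, it requires that $A_n=\#$ iff $B_n=\#$, and that $A_n\in\Gamma_M$ iff $B_n\in\Gamma_M$ or $B_{n-1}=\#$. It is therefore sparse. When $B=\dil(A)$, these conditions say exactly that the markers of $A$ are at the powers of $2$, and that its symbols from $\Gamma_M$ are at the positions $2^k+2^j$ with $0\leq j<k$.

Call $[2^k,2^{k+1})$ \emph{block $k$}, and let $W_k\in\Gamma_M^k$ be the word that $A$ carries there after the marker. Dilation sends $2^{k-1}+2^j$ to $2^k+2^{j+1}$. So in block $k$, the track $B$ carries $W_{k-1}$, aligned with the last $k-1$ letters of $W_k$. The first letter of $W_k$ is at position $2^k+1$. Let $\gamma_k$ be the input symbol at that position, or $\flat$ if it is blank; it is the initial content of cell $k$.

In block $1$, the automaton checks that $W_1=\gamma_1$. In block $k\geq2$, it checks that $W_k$ follows from $\gamma_kW_{k-1}$ by one step of $M$, where both words list the cells $k,k-1,\dots,1$. This relation between words of equal length is recognized by a finite automaton, which $\Aut_M$ runs on the non-blank positions of the block. If the check fails, $\Aut_M$ has no transition on the next marker.

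After $k-2$ steps of $M$, the head is on one of the first $k-1$ cells, and cell $k$ still has its initial content. By induction on $k$, the checks up to block $k$ thus succeed exactly when $M$ has a run of $k-1$ steps on $u$ such that, for each $j\leq k$, the word $W_j$ lists the first $j$ cells after $j-1$ steps. This proves~(1).

The automaton $\Aut'_M$ behaves in the same way, except that once it has checked a word $W_k$ that contains a halting state, it enters a sink state. There it accepts exactly the triples with $A_n=\square$, starting from the next block. It is still sparse. If $M$ is deterministic and halts on $u$, we obtain a solution in which all three tracks are eventually blank, and which is eventually constant. If $M$ does not halt on $u$, then in every solution the markers of $A$ are exactly at the powers of $2$, so no solution is ultimately periodic. This proves~(2).
\end{proof}

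\end{document}
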